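\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pr}{\mathfrak p}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\TM}{\mathcal{TM}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[Homological smoothness and resolution of singularities]{Homological smoothness and resolution of singularities for tropical fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

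\begin{abstract}
Amini and Piquerez proved that modifying a homologically smooth tropical fan along a homologically smooth divisor gives a homologically smooth fan. We show that both hypotheses can be dropped at the cost of adding further coordinates. Every tropical fan $\Sigma$, in any dimension, has a resolution of singularities: a homologically smooth fan made of the graph of a piecewise linear map on $\Sigma$ and of contracted cones lying above $\Sigma$. Up to a change of lattice and a common factor in the weights, the resolution is quasilinear.

We also extend the theorem of Amini and Piquerez to every coefficient ring, and prove a converse to it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Homologically smooth fans are the local models on which tropical Poincar\'e duality and tropical Hodge theory are built. Tropical modifications are the main tool for producing them from one another. The purpose of this paper is to show that modifications, in a suitably broad sense, also produce them from arbitrary fans.

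\subsection{Tropical fans and homological smoothness}

Let $N$ be a lattice. As in~\cite{AP24}, a \emph{tropical fan} in $N_\R$ is a rational fan $\Sigma$ of pure dimension $d$ whose facets $\eta$ carry non-zero integer weights $\omega(\eta)$, of either sign, subject to the balancing condition. It is \emph{homologically smooth} if tropical Poincar\'e duality holds over $\Q$ on every open subset of its support $|\Sigma|$.

A meromorphic function $f$ on $\Sigma$ has a divisor $\dv(f)$. The \emph{tropical modification} $\TM_f(\Sigma)$ is the graph of $f$, completed by vertical cones above $\dv(f)$. Our starting point is the following result.

\begin{thm}[{Amini--Piquerez~\cite[Theorems 1.3 and 1.4]{AP24}}]\label{thm:AP}
If\/ $\Sigma$ and $\dv(f)$ are homologically smooth, then so is $\TM_f(\Sigma)$. Consequently, quasilinear fans are homologically smooth.
\end{thm}

\emph{Quasilinear} fans are those generated from weighted points and the real line by products, stellar subdivisions and their inverses, and modifications along quasilinear divisors.

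\subsection{Resolution of singularities}

A cone is \emph{contracted} by a linear map if its image has smaller dimension. Let $f_1,\dots,f_r$ be meromorphic functions on a subdivision of $\Sigma$. By a \emph{generalized modification} of $\Sigma$ along $(f_1,\dots,f_r)$ we mean a $d$-dimensional tropical fan $\widehat\Sigma$ in $N_\R\times\R^r$ such that
\begin{itemize}
\item the support of $\widehat\Sigma$ lies in $|\Sigma|\times\R^r$,
\item $\widehat\Sigma$ contains the graph of $(f_1,\dots,f_r)$, with the weights of $\Sigma$, and
\item all the other facets of $\widehat\Sigma$ are contracted by the projection to $N_\R$.
\end{itemize}
The fan $\TM_f(\Sigma)$ is an example, and the notion is closed under composition. Our main theorem makes no assumption on the fan or on the divisor.

\begin{thm}[Resolution of singularities]\label{thm:main}
Every tropical fan has a homologically smooth generalized modification. In particular, any meromorphic function $f$ on any tropical fan $\Sigma$ extends to a tuple $(f,f_2,\dots,f_r)$ along which $\Sigma$ has a homologically smooth generalized modification, lying above $\TM_f(\Sigma)$.
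\end{thm}

The second assertion is the first one applied to $\TM_f(\Sigma)$. We deduce the theorem from a more precise statement: the fans provided by Theorem~\ref{thm:AP} already dominate all the others. In it, $\pi_*$ is the push-forward of tropical cycles~\cite{GKM09}.

\begin{thm}[Quasilinear resolution]\label{thm:ql}
Let $\Sigma$ be a tropical fan. There exist a quasilinear fan $X$ of the same dimension with weights $\pm1$, an integral linear map $\pi$ with $\pi(|X|)=|\Sigma|$, and a continuous piecewise rational linear section $s\colon|\Sigma|\to|X|$ of $\pi$, such that
\begin{enumerate}
\item every facet of $X$ is either contained in the image of $s$ or contracted by $\pi$, and
\item $\pi_*X=\lambda\Sigma$ for a rational number $\lambda>0$.
\end{enumerate}
\end{thm}

The proof is by induction on the dimension. We construct a tropical fan $\Theta$ of dimension $d-1$ in the space of metric trees, such that the trees it parametrizes map into $|\Sigma|$ and sweep it out exactly once. We have no control on the singularities of $\Theta$, but we can resolve them by induction. The family of trees over the resolution is then quasilinear. The difficulty is to make $\Theta$ balanced while keeping the trees inside $|\Sigma|$.

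We point out two things that we do not prove. First, we do not show that the resolution factors into ordinary modifications. Second, the contracted facets may have negative weights even when those of $\Sigma$ are positive. This cannot be avoided in Theorem~\ref{thm:ql}, see Example~\ref{ex:planes}. We do not know if it can be avoided in Theorem~\ref{thm:main}.

\subsection{Arbitrary coefficients and a converse}

The next theorem concerns a single modification, and says when it is already smooth. Let $R$ be a non-zero commutative ring. Homological smoothness over $R$ is defined in Section~\ref{sec:prel}, and the empty fan counts as smooth. The \emph{local modification formula} is the exactness of the sequence~\eqref{eq:local}, which compares the coefficient groups of a fan, a divisor and the modification.

\begin{thm}\label{thm:criterion}
For a meromorphic function $f$ on a tropical fan $\Sigma$, the following are equivalent.
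\begin{enumerate}
\item $\Sigma$ and $\dv(f)$ are homologically smooth over $R$.
\item $\TM_f(\Sigma)$ is homologically smooth over $R$, and the local modification formula holds over $R$.
\end{enumerate}
If\/ $\Sigma$ is homologically smooth over $R$, the formula always holds, so that $\TM_f(\Sigma)$ is homologically smooth over $R$ if and only if\/ $\dv(f)$ is.
\end{thm}

The formula cannot be omitted from (2), even for fans with an isolated singularity, see Example~\ref{ex:descent}.

\begin{cor}\label{cor:units}
A quasilinear fan is homologically smooth over $R$ if and only if its weights are invertible in $R$. In particular, the fan $X$ of Theorem~\ref{thm:ql} is homologically smooth over $\Z$.
\end{cor}

Invertibility of the weights is necessary for any fan, which is why Theorem~\ref{thm:main} is stated over $\Q$.

\subsection{Related work}

Poincar\'e duality for matroidal fans was obtained by means of modifications in~\cite{JSS19,JRS18,GS23}. An integral version of Theorem~\ref{thm:AP}, for fans with all weights equal to one, appears in~\cite{AP21}. Duality over a general ring is studied by Aksnes~\cite{Aks23}. Our proof of Theorem~\ref{thm:criterion} uses the same kind of exact sequences as~\cite[Section 5]{AP24}. The local modification formula is derived in~\cite[Theorem 4.1]{AP24} from the tropical Deligne resolution and from properties of Chow rings. We obtain it directly from duality, and this is what allows general coefficients.

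Quasilinear fans come from~\cite{AP21,AP23}, and their name from~\cite{Sch21}. In dimension one, Ito~\cite{Ito22} regards the natural map from a tropical line onto a fan as a resolution of singularities. We are not aware of a published resolution theorem in higher dimension. Fibering in curves and improving the base by induction is the strategy of de Jong~\cite{dJ96}, although our curves are all rational and are not fibers of a projection. Pull-backs of the universal rational tropical curve, and the relation of that curve to modifications, are studied by Fran\c cois and Hampe~\cite{FH13}. The relations in Lemma~\ref{lem:null}(1)--(2) are modelled on those of Fulton and MacPherson~\cite{FM94}.

\subsection{Organization of the paper}

Section~\ref{sec:prel} recalls the definitions, and Section~\ref{sec:modification} proves Theorem~\ref{thm:criterion}. Section~\ref{sec:charged} contains the main algebraic construction. It is turned into the fan $\Theta$ in Section~\ref{sec:cycle}. Theorems~\ref{thm:main} and~\ref{thm:ql} are proved in Section~\ref{sec:resolution}, and Section~\ref{sec:examples} gives two examples.

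\subsection{Basic notation}

We identify a tropical fan with its subdivisions, and with its images under isomorphisms of lattices. The lattice of integer points in the span of a cone $\sigma$ is $N_\sigma$, and the star fan at $\sigma$ is $\Sigma^\sigma$. We write $\tau\succeq\sigma$ if $\sigma$ is a face of $\tau$. The part of degree $k$ of a graded space $H$ is $H_k$.

\section{Preliminaries}\label{sec:prel}

\subsection{Homological smoothness over a ring}

For $\sigma\in\Sigma$, put
\[ \F_p(\sigma)=\sum_{\eta\succeq\sigma}\textstyle\bigwedge^pN_\eta\subseteq\bigwedge^pN,\qquad \F^p(\sigma)=\operatorname{Hom}(\F_p(\sigma),\Z). \]
We add the name of the fan to the notation when needed. Orient the cones, and let $\mathbf v_\eta$ be the positive generator of $\bigwedge^dN_\eta$ for each facet $\eta$. Consider
\[ C^p_\sigma(\Sigma)\colon\quad 0\to\F^p(\sigma)\to\bigoplus_{\substack{\tau\succeq\sigma\\ \dim\tau=\dim\sigma+1}}\F^p(\tau)\to\dots\to\bigoplus_{\substack{\eta\succeq\sigma\\ \dim\eta=d}}\F^p(\eta)\to\F_{d-p}(\sigma)\to0. \]
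The last map sends $\alpha\in\F^p(\eta)$ to the contraction $\omega(\eta)\iota_\alpha\mathbf v_\eta$, and the other maps are cellular coboundaries. This is a complex by the balancing condition. Its dual is the mapping cone of the cap product with the fundamental class on the open star of $\sigma$.

We call $\Sigma$ \emph{homologically smooth over $R$} if $C^p_\sigma(\Sigma)\otimes R$ is exact for all $p$ and $\sigma$. Taking for $\sigma$ a facet shows that the weights are then invertible in $R$. A splitting of $N_\sigma\subseteq N$ identifies $C^p_\sigma(\Sigma)$, up to a shift, with $\bigoplus_a\bigwedge^aN_\sigma^*\otimes C^{p-a}_0(\Sigma^\sigma)$. So the condition means that all the star fans satisfy Poincar\'e duality over $R$, as in~\cite{Aks23}. For $R=\Q$ it agrees with the definition given in the introduction, by~\cite[Theorem 1.1]{AP24}. It is invariant under subdivision, as tropical homology is, and it is closed under products by the K\"unneth formula, see~\cite{JRS18,GS23}.

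\subsection{Tropical modifications}

A \emph{meromorphic function} is a continuous function $f$ on $|\Sigma|$ given on each cone $\sigma$ by an integral linear form $f_\sigma$. Its divisor $\Delta=\dv(f)$ gives to a cone $\tau$ of codimension one the weight
\[ -\sum_{\eta}\omega(\eta)f_\eta(n_{\eta/\tau})+f_\tau\Bigl(\sum_{\eta}\omega(\eta)n_{\eta/\tau}\Bigr). \]
Here $\eta$ runs over the facets containing $\tau$, and $n_{\eta/\tau}$ is a primitive normal vector. Cones of weight zero are discarded. Put $e=(0,1)\in N\times\Z$. The cones of $\tS=\TM_f(\Sigma)$ are the graphs $\sigma_o$ of $f$ over the cones $\sigma\in\Sigma$, and the cones $\tau_\uparrow=\tau_o+\R_{\geq0}e$ for $\tau\in\Delta$. Their weights are those of $\Sigma$ and $\Delta$. The star fan of $\tS$ at $\tau_\uparrow$ is $\Delta^\tau$.

Let $\pr$ be the projection to $N$, and set $\F^\Delta_p(\sigma)=0$ for $\sigma\notin\Delta$. The complex
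\begin{equation}\label{eq:local}
0\to\F^\Delta_{p-1}(\sigma)\xrightarrow{\ e\wedge\ }\F^{\tS}_p(\sigma_o)\xrightarrow{\ \pr\ }\F^\Sigma_p(\sigma)\to0
\end{equation}
is exact except possibly in the middle, where we denote its homology by $K_p(\sigma)$. The \emph{local modification formula holds over $R$} if $K_p(\sigma)\otimes R=0$ for all $p$ and $\sigma$. In that case $K_p(\sigma)$ is finite, of order invertible in $R$, and~\eqref{eq:local} becomes split exact over $R$.

\section{Homology of tropical modifications}\label{sec:modification}

\begin{lemma}\label{lem:formula}
If\/ $\Sigma$ is homologically smooth over $R$, the local modification formula holds over $R$.
\end{lemma}

\begin{proof}
Let $G=\F^{\tS}_p(\sigma_o)/(e\wedge\F^\Delta_{p-1}(\sigma))$. As $\F_p^\Sigma(\sigma)$ is free, $G\simeq K_p(\sigma)\oplus\F^\Sigma_p(\sigma)$. Define
\[ \kappa\colon\bigoplus_{\eta\succeq\sigma,\ \dim\eta=d}\F^{d-p}(\eta)\to G,\qquad \alpha\mapsto\omega(\eta)\,\iota_{\pr^*\alpha}\mathbf v_{\eta_o}. \]
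The groups $\bigwedge^pN_{\eta_o}$ generate $G$ and the weights are invertible, so $\kappa\otimes R$ is onto.

Let $\tau\succeq\sigma$ have codimension one, and let $\alpha\in\F^{d-p}(\tau)$. The last two maps of $C^{d-p}_{\sigma_o}(\tS)$ compose to zero on $\pr^*\alpha$. The contribution of the facet $\tau_\uparrow$, if it exists, lies in $e\wedge\F^\Delta_{p-1}(\sigma)$. Hence $\kappa$ vanishes on the coboundary of $\alpha$. By exactness of $C^{d-p}_\sigma(\Sigma)\otimes R$, the map $\kappa\otimes R$ factors through a section of $\pr\colon G\otimes R\to\F_p^\Sigma(\sigma)\otimes R$. This section is onto, so $K_p(\sigma)\otimes R=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By the lemma, we may assume that the local modification formula holds. We tensor all the groups with $R$. For $\tau\in\Sigma$ and $\tau\in\Delta$ respectively, we have exact sequences
\begin{gather*}
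0\to\F^p_\Sigma(\tau)\to\F^p_{\tS}(\tau_o)\xrightarrow{\ \iota_e\ }\F^{p-1}_\Delta(\tau)\to0,\\
0\to\F^p_\Delta(\tau)\to\F^p_{\tS}(\tau_\uparrow)\xrightarrow{\ \iota_e\ }\F^{p-1}_\Delta(\tau)\to0.
\end{gather*}
The first is dual to~\eqref{eq:local}. The second holds because $N_{\tau_\uparrow}=N_\tau\times\Z$ for all $\tau\in\Delta$.

Fix $\sigma\in\Sigma$. The maps $\iota_e$, together with the zero map on the last term, send $C^p_{\sigma_o}(\tS)$ onto a complex in which each $\F^{p-1}_\Delta(\tau)$ appears twice, for $\tau_o$ and for $\tau_\uparrow$. This quotient is the mapping cone of an identity map, so it is exact.

In the kernel, the terms $\F^p_\Delta(\tau)$ on the cones $\tau_\uparrow$, together with $e\wedge\F^\Delta_{d-p-1}(\sigma)$ in the last term, form a subcomplex. It is isomorphic to a shift of $C^p_\sigma(\Delta)$, which we take to be zero if $\sigma\notin\Delta$. By~\eqref{eq:local}, the quotient of the kernel by this subcomplex is $C^p_\sigma(\Sigma)$.

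Therefore, if two of $C^p_{\sigma_o}(\tS)$, $C^p_\sigma(\Sigma)$ and $C^p_\sigma(\Delta)$ are exact, so is the third. The star fans of $\tS$ at the remaining cones $\tau_\uparrow$ are exactly the star fans of $\Delta$. Both implications follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:units}]
If a product or a modification has invertible weights, so do the fans from which it is built. We conclude by induction on the construction of a quasilinear fan.
\end{proof}

\section{Charged trees}\label{sec:charged}

In this section and the next, $\Sigma$ is a unimodular tropical fan of dimension $d\geq2$. Let $V$ be its set of rays, with primitive vectors $e_v$. We view cones as subsets of $V$. The Chow ring $\CH(\Sigma)$ is the quotient of $\Q[h_v:v\in V]$ by the linear forms $\sum m(e_v)h_v$, $m\in N^*$, and by the monomials $h_\gamma=\prod_{v\in\gamma}h_v$, $\gamma\notin\Sigma$. By~\cite[Proposition 5.6]{AHK18}, there is a linear form $\deg$ on $\CH^d(\Sigma)$ with $\deg h_\eta=\omega(\eta)$ for every facet $\eta$.

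The trees we are looking for will have one special leaf in each direction $e_v$, and many auxiliary leaves. For now, we only record how many leaves of each kind are attached to each vertex, and we allow these numbers to be rational.

\subsection{Charges}

Let $W=V\sqcup V^+\sqcup V^-$ be the union of three copies of $V$, and put $e_{v^\pm}=\pm e_v$. The elements of $W$ are called \emph{labels}. Those of $V$ are \emph{special} and the others \emph{auxiliary}. A \emph{charge} is an element of
\[ L=\Bigl\{\xi\in\Q^W:\ \sum_w\xi(w)e_w=0\Bigr\}. \]
Let $L^+$ be the set of charges whose special coordinates are zero and whose auxiliary coordinates are positive. It contains the indicator vector $\mathbf 1$ of $V^+\sqcup V^-$. For $A\subseteq V$, let $\alpha_A\in L$ be the indicator vector of $\{v,v^-:v\in A\}$.

A charge $\alpha_A+\xi'$ with $\xi'\in L^+$ is called \emph{positive of type $A$}. It is \emph{$\varepsilon$-small} if moreover all the coordinates of $\xi'$ are less than $\varepsilon$. We put $\beta=\alpha_V+\mathbf 1$.

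Let $S$ be the graded quotient of $\Q[t,x_w:w\in W]$ by the elements
\[ \theta_m=\sum_wm(e_w)x_w\quad(m\in N^*),\qquad x_v(x_v-t)\quad(v\in V). \]
For $\mu\in S$ and a positive charge $\chi$, the value $\mu(\chi)$ of $\mu$ at $x=\chi$, $t=1$ is well defined.

Put $y_v=x_v+x_{v^+}$. The forms $\theta_m$ only involve the $y_v$ and the $x_{v^-}$. It follows that
\[ S=\bigoplus_{A\subseteq V}x_AS',\qquad x_A=\prod_{v\in A}x_v, \]
where $S'=\Q[t,y_v,x_{v^-}:v\in V]/(\theta_m)$ is a polynomial algebra. Let $\fm\subset S$ be the ideal generated by all the $x_w$. Let $\fa\subset\fm$ be the ideal generated by the spaces $x_{v^-}S_1$, $v\in V$, and by the products
\[ x_A\prod_{v\in\gamma\smallsetminus A}y_v\qquad(A\subseteq\gamma\subseteq V,\ \gamma\notin\Sigma). \]
It is generated in degrees at least two, and it is the direct sum of the spaces $\fa\cap x_AS'$.

Let $\mu\mapsto\bar\mu$ be the morphism $S'\to\CH(\Sigma)$ that sends $y_v$ to $h_v$, and $t$ and $x_{v^-}$ to zero. Define a linear form $P$ on $S_d$ by $P(x_A\mu)=\deg(h_A\bar\mu)$ for $\mu\in S'$. Since $x_Ax_{A'}=x_{A\cup A'}t^{|A\cap A'|}$, the form $P$ vanishes on $\fa_d$. For a facet $\eta$ and $A\subseteq\eta$, expanding $x_{v^+}=y_v-x_v$ gives
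\begin{equation}\label{eq:P}
P\Bigl(x_A\prod_{v\in\eta\smallsetminus A}x_{v^+}\Bigr)=\begin{cases}\omega(\eta)&\text{if }A=\eta,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:interpolation}
Let $H$ be $S_k$ or $\fa_k$, and let $\varepsilon>0$. There are finitely many $\varepsilon$-small positive charges $\chi_a$ and elements $\nu_a\in H$ such that
\[ \mu=\sum_a\mu(\chi_a)\,\nu_a\qquad\text{for all }\mu\in H, \]
and such that $\nu_a$ is divisible by $x_v$ for every $v$ in the type of $\chi_a$.
\end{lemma}

\begin{proof}
Write $\mu=\sum x_A\mu_A$ with $\mu_A\in S'$ homogeneous. The coordinates $(y_v,x_{v^-})$ of the $\varepsilon$-small charges of type $A$ fill a non-empty open subset of the space cut out by the $\theta_m$. So the values of $\mu$ at these charges determine $\sum_{A'\subseteq A}\mu_{A'}|_{t=1}$. By induction on $A$, the values of $\mu$ at the $\varepsilon$-small charges of type contained in $A$ determine $\mu_A$. Thus, in a basis of $H\cap x_AS'$, each coordinate of $x_A\mu_A$ is a fixed finite linear combination of these values. Summing over the basis and over $A$ gives the formula.
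\end{proof}

\subsection{Test functions and moments}

A \emph{charged tree} is a finite rooted tree $T$ with a charge $\xi_q\in L$ at each vertex $q$, such that $\sum_q\xi_q=\beta$. It is \emph{positive} if all the $\xi_q$ are positive. When an edge $E$ is contracted, the charges of its endpoints are added. This preserves positivity.

A \emph{test function with $r$ marks} assigns to each charged tree $T$ and vertices $q_1,\dots,q_r$, not necessarily distinct, a rational polynomial $g(T;q_1,\dots,q_r)$ in variables $\ell_E$ indexed by the edges. We require that it be compatible with isomorphisms, and that setting $\ell_E=0$ give the value on the contracted tree $T/E$. We often omit $T$ from the notation.

The coefficient of a monomial involving all the edges is called \emph{full}. Every coefficient is a full coefficient on a contraction of the tree. Hence a test function amounts to an arbitrary isomorphism-invariant choice of full coefficients. In particular, a test function defined only on a class of marked trees closed under contraction has an \emph{extension by zero}, whose remaining full coefficients vanish.

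Let $\delta(q,q')=-\sum\ell_E$, the sum being over the edges common to the paths from the root to $q$ and to $q'$. For a label $w$, we can sum over one of the marks:
\[ \int_w^qg=\sum_{q\in T}\xi_q(w)\,g(\dots,q,\dots). \]
The result is a test function with one mark less. We put
\[ t(q)=\delta(q,q),\qquad x_w(q)=\int_w^{q'}\delta(q,q'). \]
By substitution, a polynomial $\mu$ in $t$ and the $x_w$ gives a test function $\mu(q)$.

A \emph{moment} is a linear form $\phi$ on test functions without marks that is a finite rational combination of coefficients of monomials of degree $d-1$ on positive trees. We refer to these as the trees of $\phi$. The moment is \emph{admissible} if, for all labels $w,w'$,
\begin{equation}\label{eq:admissible}
\phi\Bigl(\int_w^q\int_{w'}^{q'}\delta(q,q')g(q,q')\Bigr)=0\qquad\text{whenever $g(q,q)$ is identically zero.}
\end{equation}
Applying this to $g(q,q')-g(q,q)$, we obtain for every $g$
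\begin{equation}\label{eq:diagonal}
\phi\Bigl(\int_w^q\int_{w'}^{q'}\delta(q,q')g(q,q')\Bigr)=\phi\Bigl(\int_w^qx_{w'}(q)g(q,q)\Bigr).
\end{equation}

For $\mu\in\fm$, choose polynomials $\mu_w$ with $\mu=\sum x_w\mu_w$, homogeneous if $\mu$ is, and put
\[ I^q_\mu g=\sum_w\int_w^q\mu_w(q)\,g,\qquad \langle\mu_1,\dots,\mu_r;g\rangle_\phi=\phi\bigl(I^{q_1}_{\mu_1}\cdots I^{q_r}_{\mu_r}g\bigr). \]
If $\phi$ is admissible, this \emph{$r$-fold pairing} does not depend on the choices. Indeed, the operators for different marks commute, so we may take $r=1$. Two choices of $(\mu_w)$ differ by a polynomial combination of three kinds of tuples.
\begin{itemize}
\item The tuple $(m(e_w))_w$. It contributes zero because the charges lie in $L$.
\item The tuple with a single entry $x_v-t$, at a special label $v$. On a positive tree, $\xi_q(v)$ is $1$ at one vertex and $0$ at the others, and $x_v(q)=t(q)$ at that vertex.
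\item The Koszul relation between $x_w$ and $x_{w'}$. It contributes zero by~\eqref{eq:admissible}, applied to a function of the form $g(q)-g(q')$.
\end{itemize}
We have $\langle\mu\mu';g\rangle_\phi=\langle\mu;\mu'(q)g\rangle_\phi$ for every polynomial $\mu'$. Also, if $\langle\mu;g\rangle_\phi=0$ for all $g$, then every pairing with $\mu$ among its entries vanishes.

Informally, $x_w$ is the divisor of leaves with label $w$ in a family of curves, and the pairings are intersection numbers. The next proposition prescribes which leaves may collide.

\begin{prop}\label{prop:moment}
There is an admissible moment $\phi$ such that $\langle\mu;1\rangle_\phi=P(\mu)$ for all $\mu\in\fm_d$, and $\langle\mu;g\rangle_\phi=0$ for all $\mu\in\fa$ and all $g$.
\end{prop}

\subsection{Grafting}

Fix a positive charge $\chi$ and an integer $k\geq2$. For a vertex $p$ of a charged tree $T$, let $T^p$ be obtained by joining to $p$ a new vertex $p^*$ of charge $\chi$, and subtracting $\chi$ from $\xi_p$. Let $\ell_0$ be the variable of the new edge. From a test function $g$ we get a test function with one more mark,
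\[ (\Gamma_\chi g)(T;p,q_1,\dots,q_r)=\text{the coefficient of $(-\ell_0)^{k-1}$ in }g(T^p;q_1,\dots,q_r). \]

\begin{lemma}\label{lem:graft}
Let $2\leq k<d$. Let $\phi$ be an admissible moment with $\langle\mu;g\rangle_\phi=0$ for all $g$ and all $\mu\in\fa_j$, $j>k$. There is $\varepsilon>0$ with the following property. If $\chi$ is $\varepsilon$-small and $\nu\in\fa_k$ is divisible by $x_v$ for every $v$ in the type of $\chi$, then
\[ \phi'(g)=\langle\nu;\Gamma_\chi g\rangle_\phi \]
defines an admissible moment, and
\begin{enumerate}
\item $\langle\mu;1\rangle_{\phi'}=0$ for $\mu\in\fm_d$;
\item $\langle\mu;g\rangle_{\phi'}=0$ for all $g$ and all $\mu\in\fa_j$, $j>k$;
\item for $\mu_1,\dots,\mu_r\in\fa_k$,
\begin{align*}
\langle\mu_1,\dots,\mu_r;g\rangle_{\phi'}={}&\langle\nu,\mu_1,\dots,\mu_r;\Gamma_\chi g\rangle_\phi\\
&+\sum_{i=1}^r\mu_i(\chi)\,\langle\mu_1,\dots,\mu_{i-1},\nu,\mu_{i+1},\dots,\mu_r;g\rangle_\phi.
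\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z(G)=\langle\nu;G\rangle_\phi$ for test functions $G$ with one mark $p$. Since $x_w\nu$ and $t\nu$ lie in $\fa_{k+1}$, the form $Z$ vanishes on the ideal generated by $t(p)$ and the $x_w(p)$. We denote by $\equiv$ congruence modulo this ideal, extended to polynomials in $\ell_0$.

\emph{Positivity.} The form $Z$ is, in a unique way, a finite combination of pairwise non-isomorphic full coefficients on marked trees $(T;p)$. These trees are contractions of trees of $\phi$. If $x_v$ divides $\nu$, computing $Z$ from an expression $\nu=x_v\nu'$ shows that $\xi_p(v)\neq0$ in all the terms. So the type of $\xi_p$ contains that of $\chi$. If $\varepsilon$ is small enough in terms of the trees of $\phi$, all the corresponding trees $T^p$ are positive. Thus $\phi'$ is a moment.

\emph{Admissibility.} In the rest of the proof, $\int$ and $I$ refer to $T$ with its original charges. On $T^p$, the sum of $g$ with respect to the label $w$ is
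\begin{equation}\label{eq:sum}
\int_w^qg+\chi(w)\bigl(g(p^*)-g(p)\bigr).
\end{equation}
Moreover, $\delta(q,p^*)=\delta(q,p)$ for $q\in T$, and $\delta(p^*,p^*)=t(p)-\ell_0$.

Suppose that $g(q,q)=0$, and expand the double sum of~\eqref{eq:admissible} on $T^p$ using~\eqref{eq:sum}. We have to extract the coefficient of $(-\ell_0)^{k-1}$ and apply $Z$. The term with both sums over $T$ gives zero because $\phi$ is admissible. The two mixed terms have the form $\int_w^q\delta(p,q)G(p,q)$. By~\eqref{eq:diagonal}, they give $Z(x_w(p)G(p,p))=0$. Since $g(p^*,p^*)=g(p,p)=0$, the last term is
\[ -\chi(w)\chi(w')\,t(p)\bigl(g(p,p^*)+g(p^*,p)\bigr)\equiv0. \]

\emph{Pairings.} By~\eqref{eq:sum}, the functions $x_w(q)$ and $t(q)$ are the same on $T^p$ as on $T$ for $q\in T$. At the new vertex,
\[ x_w(p^*)=x_w(p)-\chi(w)\ell_0,\qquad t(p^*)=t(p)-\ell_0. \]
Hence, for $\mu\in\fm_j$ with $j\geq2$, we have
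\begin{equation}\label{eq:expansion}
(I^q_\mu g)(T^p)\equiv I^q_\mu g+\mu(\chi)(-\ell_0)^{j-1}g(p^*).
\end{equation}
If $j>k$, the second term does not contribute to the coefficient of $(-\ell_0)^{k-1}$, so $\langle\mu;g\rangle_{\phi'}=\langle\nu,\mu;\Gamma_\chi g\rangle_\phi$. This gives (2), and also (1) because $\Gamma_\chi1=0$.

For (3), apply~\eqref{eq:expansion} to each of the $r$ marks. The terms with two or more marks at $p^*$ are divisible by $\ell_0^{2k-2}$, so they do not contribute. In a term with exactly one mark at $p^*$, only the value of $g$ at $\ell_0=0$ matters. This is the value of $g$ on $T$ with that mark at $p$. These terms give the sum in (3), and the term with no mark at $p^*$ gives the rest.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
By Lemma~\ref{lem:interpolation}, there are $1$-small positive charges $\chi_a$ and rational numbers $c_a$ with $P(\mu)=\sum c_a\mu(\chi_a)$ on $S_d$. Let $T_a$ be the positive tree with one edge, with charge $\beta-\chi_a$ at the root and $\chi_a$ at the other vertex. Let $\phi(g)$ be the coefficient of $(-\ell)^{d-1}$ in $\sum c_ag(T_a)$.

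This moment is admissible, since $\delta(q,q')=0$ for distinct vertices of $T_a$. For $\mu\in\fm_d$, we have $(I_\mu1)(T_a)=\mu(\chi_a)(-\ell)^{d-1}$, so $\langle\mu;1\rangle_\phi=P(\mu)$. The constant term of a test function is the same on all marked trees, as one sees by contracting all the edges. As $P(\fa_d)=0$, it follows that $\langle\mu;g\rangle_\phi=0$ for $\mu\in\fa_j$, $j\geq d$.

We now treat $k=d-1,\dots,2$ in turn. Suppose that the pairings with $\fa_j$ vanish for $j>k$. For reasons of degree, all the $r$-fold pairings with entries in $\fa_k$ vanish when $r(k-1)>d-1$. Suppose that all the $(r+1)$-fold ones vanish, for some $r\geq1$. Take $\varepsilon$ from Lemma~\ref{lem:graft}, and pairs $(\chi_a,\nu_a)$ from Lemma~\ref{lem:interpolation} for $H=\fa_k$. Let $\phi'_a$ be the corresponding moments. By Lemma~\ref{lem:graft}(3),
\[ \sum_a\langle\mu_1,\dots,\mu_r;g\rangle_{\phi'_a}=r\,\langle\mu_1,\dots,\mu_r;g\rangle_\phi\qquad(\mu_1,\dots,\mu_r\in\fa_k). \]
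Replacing $\phi$ by $\phi-\frac1r\sum_a\phi'_a$ therefore makes all the $r$-fold pairings on $\fa_k$ vanish. By parts (1) and (2) of that lemma, the properties already obtained are preserved. We repeat this until $r=1$, and then pass to $k-1$. As $\fa$ is zero in degrees less than two, this proves the proposition.
\end{proof}

\section{A tropical fan in the space of trees}\label{sec:cycle}

\subsection{Distributing the leaves}

Fix $\phi$ as in Proposition~\ref{prop:moment}. Choose a positive integer $D$ such that $D\xi_q(w)$ is an integer larger than $d$, for every auxiliary label $w$ and every vertex $q$ of a tree of $\phi$. Consider a set $[n]$ of labelled \emph{indices}. It has one index with each special label $v$, which we also denote by $v$, and $D\beta(w)$ indices with each auxiliary label $w$. An index is \emph{negative} if its label is in $V^-$.

Put $c_v=De_v$ for a special index, and $c_i=e_w$ for an index with auxiliary label $w$. For $J\subseteq[n]$ put $c_J=\sum_{i\in J}c_i$, so that $c_{[n]}=0$. A proper subset $J$ of $[n]$ is \emph{big} if $|J|>d$, and \emph{small} if $2\leq|J|\leq d$. It is \emph{neutral} if it is big, $c_J=0$, and it contains an index that is not negative.

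Let $T$ be a contraction of a tree of $\phi$. A \emph{distribution} on $T$ is a map from $[n]$ to the vertices that sends each special index $v$ to the vertex with $\xi_q(v)=1$, and exactly $D\xi_q(w)$ indices of each auxiliary label $w$ to each vertex $q$. The indices that an edge $E$ separates from the root then form a neutral set $J_E$. Distinct edges give distinct sets.

Let $Q$ be a polynomial in variables $\ell_J$ indexed by the big sets. Given a distribution, substitute $\ell_E$ for $\ell_{J_E}$, and zero for the other variables. Averaging over the distributions gives a polynomial $\mathbb E(Q)(T)$. This is compatible with contraction, because the label-preserving permutations of $[n]$ act transitively on the distributions of each tree. We extend it by zero to a test function, and put
\[ \psi(Q)=\phi(\mathbb E(Q)),\qquad \delta_{ij}=-\sum_{J\ni i,j}\ell_J\quad(i\neq j). \]
We call $Q$ \emph{null} if $\psi(QQ')=0$ for all $Q'$. Null polynomials form an ideal. Two sets are \emph{nested} if they are disjoint or one contains the other.

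\begin{lemma}\label{lem:null}
The following hold.
\begin{enumerate}
\item $\ell_J$ is null unless $J$ is neutral, and $\ell_J\ell_{J'}$ is null unless $J$ and $J'$ are nested.
\item $\ell_J\delta_{ij}$ is null if $i\in J$ and $j\notin J$.
\item For a small set $J$, let $\delta_J$ be the product of the $\delta_{ij}$ over the edges of a tree with vertex set $J$. Modulo null polynomials, it does not depend on the tree.
\item $\delta_J$ is null unless the labels of $J$ lie in $V\sqcup V^+$ and the underlying rays span a cone of $\Sigma$.
\item Suppose that $|J|=d$, that the labels of $J$ lie in $V\sqcup V^+$, and that the underlying rays are the $d$ rays of a facet $\eta$. Then $\psi(\delta_J)=\omega(\eta)$ if all the indices of $J$ are special, and $\psi(\delta_J)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. Consider indices $i_1,\dots,i_k$ with distinct labels $w_1,\dots,w_k$. In a uniformly random distribution their positions are independent, and $i_a$ is at $q$ with probability $\xi_q(w_a)/\beta(w_a)$. Let $G(q_1,\dots,q_k)$ be the average of $Q$ conditioned on these positions, wherever they have positive probability. By the same transitivity as above, for the permutations fixing the $i_a$, it is compatible with contraction. Extend it by zero, and put $g(q)=G(q,\dots,q)$. The polynomial $\delta_{i_1i_a}$ specializes to $\delta(q_1,q_a)$. Applying~\eqref{eq:diagonal} $k-1$ times, we get
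\begin{equation}\label{eq:distinct}
\psi(\delta_{i_1i_2}\cdots\delta_{i_1i_k}Q)=\frac{\langle x_{w_1}\cdots x_{w_k};g\rangle_\phi}{\beta(w_1)\cdots\beta(w_k)}.
\end{equation}
Now let $i,j$ have the same label $w$, and put $n_w=D\beta(w)$. They are at $q,q'$ with probability $D\xi_q(w)\bigl(D\xi_{q'}(w)-1_{q=q'}\bigr)/\bigl(n_w(n_w-1)\bigr)$. With $g$ defined as before, we get
\begin{equation}\label{eq:same}
\psi(\delta_{ij}Q)=\frac{D}{n_w(n_w-1)}\,\langle Dx_w^2-x_wt;g\rangle_\phi.
\end{equation}

If $Q$ is divisible by $\ell_J$ and $J$ separates $i$ from $j$, the function $g$ attached to $i,j$ is zero. This proves (2). It follows that $\delta_{ij}(\delta_{ik}-\delta_{jk})$ is null. Any two trees on $J$ are related by a sequence of slides of one edge along another, which gives (3).

If $i$ is negative, then $\delta_{ij}$ is null by~\eqref{eq:distinct} and~\eqref{eq:same}, because $x_{v^-}S_1\subseteq\fa$. If $\gamma\notin\Sigma$ and $w_v\in\{v,v^+\}$ for $v\in\gamma$, then $\prod_{v\in\gamma}x_{w_v}\in\fa$. By~\eqref{eq:distinct}, $\delta_{J'}$ is null for a small set $J'$ with exactly one index of each label $w_v$. By (3), so is $\delta_J$ for $J\supseteq J'$. This proves (4). Finally, (5) follows from~\eqref{eq:distinct} with $Q=1$ and from~\eqref{eq:P}, since $\beta$ equals one on $V\sqcup V^+$.
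\end{proof}

\subsection{The balancing condition}

For a big or small set $J$, let $\epsilon_J\in\Z^{\binom n2}$ be the indicator vector of the pairs contained in $J$. A family $\cN$ of pairwise nested sets spans a cone $\sum_{J\in\cN}\R_{\geq0}\epsilon_J$. These cones form the usual unimodular fan of rooted metric trees. The coordinate $u_{ij}$ is the distance from the root at which the paths to $i$ and $j$ part.

The \emph{children} of $J\in\cN\cup\{[n]\}$ are the maximal proper subsets of $J$ that are members of $\cN$ or singletons. We call $\cN$ \emph{binary} if each small member has exactly two children. A small member $J$ then contains exactly $|J|-1$ members. Put
\[ Q_\cN=\prod_{J\in\cN\text{ big}}\ell_J\ \prod_{J\text{ a maximal small member of }\cN}\delta_J. \]
If $\cN$ has $d-1$ members, let $\omega'(\cN)=\psi(Q_\cN)$ when $\cN$ is binary, and $\omega'(\cN)=0$ otherwise.

\begin{prop}\label{prop:balanced}
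The weights $\omega'$ satisfy the balancing condition.
\end{prop}

\begin{proof}
Let $\cN$ have $d-2$ members. We must show that $\sum_{J'}\omega'(\cN\cup\{J'\})\epsilon_{J'}$ lies in the span of the cone of $\cN$, where $J'\notin\cN$ runs over the sets nested with all the members. For $i\neq j$, let $J$ be the smallest element of $\cN\cup\{[n]\}$ containing both. The span consists of the vectors whose $ij$-coordinate depends only on $J$ and is zero when $J=[n]$. The terms with $J'\supsetneq J$ contribute such a vector. So it suffices to prove the same property for
\[ s_{ij}=\sum_{\{i,j\}\subseteq J'\subsetneq J}\omega'(\cN\cup\{J'\}). \]
Let $J_i$ and $J_j$ be the children of $J$ containing $i$ and $j$.

Suppose that $J$ is small. Then $s_{ij}=0$ unless $J$ has exactly three children, and in that case the only term is $J'=J_i\cup J_j$. Whether $\cN\cup\{J'\}$ is binary does not depend on the pair of children, and $Q_{\cN\cup\{J'\}}=Q_\cN$. So $s_{ij}$ depends only on $J$.

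Suppose that $J$ is big or equal to $[n]$. If $\cN$ is not binary, then $s_{ij}=0$. Assume that it is binary. We claim that the small sets $J'$ contribute $\psi(Q_\cN\delta_{ij})$. If neither $J_i$ nor $J_j$ is big, then $(|J_i|-1)+(|J_j|-1)\leq d-2$. So $J_i\cup J_j$ is small, and it is the only small $J'$ that gives a binary family. Its weight is $\psi(Q_\cN\delta_{ij})$. If $J_i$ or $J_j$ is big, there is no small $J'$, and $Q_\cN\delta_{ij}$ is null by Lemma~\ref{lem:null}(2). This proves the claim.

A big set $J'$ contributes $\psi(Q_\cN\ell_{J'})$. By Lemma~\ref{lem:null}(1)--(2), this number is zero for every big $J'$ that is not nested with all the members of $\cN$. Therefore, summing over big sets,
\[ s_{ij}=\psi\Bigl(Q_\cN\Bigl(\delta_{ij}+\sum_{\{i,j\}\subseteq J'\subsetneq J}\ell_{J'}\Bigr)\Bigr)=-\psi\Bigl(Q_\cN\sum_{J'\supseteq J}\ell_{J'}\Bigr). \]
This depends only on $J$, and it is zero for $J=[n]$.
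\end{proof}

Let $\Theta$ be the fan whose facets are the cones with $\omega'\neq0$. After multiplying $\omega'$ by a positive integer, it is a tropical fan of dimension $d-1$. Lemma~\ref{lem:null} gives the following two properties.
\begin{itemize}
\item[(A)] In a cone $\cN$ of $\Theta$, every big member is neutral. A small member contains no negative index, and its vectors $c_i$ lie in a common cone of $\Sigma$.
\item[(B)] Let $i_1,\dots,i_d$ be indices, none of them negative, whose vectors $c_i$ generate a facet $\eta$. The family $\{\{i_1,\dots,i_k\}:2\leq k\leq d\}$ has $\omega'=\omega(\eta)$ if all these indices are special, and $\omega'=0$ otherwise.
\end{itemize}

\section{Resolution of singularities}\label{sec:resolution}

\subsection{Families of trees}

We keep the notation of the previous section. Let $B$ be a quasilinear fan of dimension $d-1$ with weights $\pm1$. Let $\pi_B=(u_{ij})$ be an integral linear map that sends each cone of $B$ into a cone of $\Theta$.

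For $b\in|B|$, write $\pi_B(b)=\sum_{J\in\cN}\ell_J\epsilon_J$ with all $\ell_J>0$. Let $\cT_b$ be the following metric tree. Its vertices are the members of $\cN$ and the root $[n]$, and each member $J$ is joined to its parent by an edge of length $\ell_J$. For each index $i$, a ray called the \emph{leaf} $i$ is attached to the smallest vertex containing $i$. One more ray is attached to the root. The \emph{height} of a point is its distance to the root, counted negatively on this last ray. The \emph{path} to a point, or to a leaf, starts at the infinite end of the root ray, and the path to a leaf includes that leaf.

For $p\in\cT_b$, let $z_i(p)$ be the largest height of a point common to the paths to $p$ and to the leaf $i$. We make one exception: if $i$ is negative, then $z_i$ has slope $-1$ instead of $1$ along the leaf $i$ itself. Define
\[ X=\bigl\{(b,z_1(p),\dots,z_n(p)):\ b\in|B|,\ p\in\cT_b\bigr\}. \]
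A facet of $X$ is swept out by an edge or a ray of $\cT_b$ as $b$ runs over a facet $\theta$ of $B$. We give it the weight $-\omega_B(\theta)$ if it comes from a negative leaf, and $\omega_B(\theta)$ otherwise.

\begin{prop}\label{prop:family}
$X$ is a quasilinear fan.
\end{prop}

\begin{proof}
Number the indices so that the negative ones come last. Let $\cT^k_b$ be the union of the paths to the leaves $1,\dots,k$. Define $X_k$ in the same way as $X$, using $\cT_b^k$ and $z_1,\dots,z_k$. Then $X_1=B\times\R$ is quasilinear. Suppose that $X_{k-1}$ is quasilinear.

Let $p_k(b)$ be the point where the path to the leaf $k$ leaves $\cT_b^{k-1}$. It lies on the path to a leaf $i<k$ that is not negative. This is clear if $k$ is not negative. If $k$ is negative, then by (A) its leaf is attached to the root or to a neutral set. That vertex contains an index that is not negative, and it is equal to $p_k(b)$. It follows that the restriction of $z_k$ to $X_{k-1}$ is the meromorphic function
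\[ f_k=\max_{i<k,\ i\text{ not negative}}\ \min(z_i,u_{ik}). \]

We compute its divisor. Let $p\in\cT^{k-1}_b$ be a point that is not a vertex of $\cT_b$. If $p$ is on a negative leaf $i$, then $f_k=u_{ik}$ near the corresponding point of $X_{k-1}$. Otherwise, $p$ is on the path to a leaf $i<k$ that is not negative, and $z_i(p)\neq u_{ik}$. The minimum of $z_i$, $z_k$ and $u_{ik}$ is attained at least twice on $X_{k-1}$, so $f_k=\min(z_i,u_{ik})$ near the point. In both cases $f_k$ is linear there.

Thus $\dv(f_k)$ is supported on the vertices of the trees. These form a set that is finite over $B$, so it is enough to work over the interior of a facet $\theta$ of $B$. There, the vertices depend on $b$ in an integral linear way, and the edges have primitive directions. The weight of the divisor along a vertex is therefore $-\omega_B(\theta)$ times the sum of the outgoing slopes of $f_k$. The negative leaves play no role, as $f_k$ is constant on them. Now $f_k$ has slope one on the path to $p_k(b)$ and slope zero elsewhere. So the weight is $\omega_B(\theta)$ at $p_k(b)$ and zero at the other vertices. Since $z_i(p_k(b))=u_{ik}$ for $i<k$, the divisor is the graph of the integral linear map $(u_{ik})_{i<k}$ on $B$. It is isomorphic to $B$.

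If $k$ is not negative, $X_k$ is the modification of $X_{k-1}$ along $f_k$. If $k$ is negative, it is the modification along $-f_k$, followed by a change of sign of the last coordinate. The divisor is isomorphic to $B$, or to $B$ with opposite weights. Both are quasilinear, and hence so is $X_k$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:ql}]
The case $d=0$ is trivial. For $d=1$, modify the line with coordinate $z$ once for each ray $v$ of $\Sigma$, along the function $\operatorname{sign}(\omega(v))\min(z,0)$. Each divisor is a point of weight $\pm1$. Let $z_v$ be the new coordinates, and put $\pi=\sum|\omega(v)|z_ve_v$. The two rays above the line are contracted, one of them by the balancing condition. The other rays map bijectively onto those of $\Sigma$, with the right weights.

Let $d\geq2$. After a subdivision, $\Sigma$ is unimodular. Construct $\Theta$ as in Section~\ref{sec:cycle}. By induction, the theorem holds for $\Theta$, and provides $B$, $\pi_B$ and $s_B$. The cycle $\pi_{B*}B$ has weights $\lambda'\omega'$ for some $\lambda'>0$. Subdivide $B$ so that its cones map into cones of $\Theta$, and let $X$ be the quasilinear fan of Proposition~\ref{prop:family}. Its weights are $\pm1$. Define
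\[ \pi(b,z)=\sum_{i=1}^nz_ic_i. \]

\emph{The image.} Since $c_{[n]}=0$, the map $\pi$ vanishes on the root ray of $\cT_b$. Moving away from the root, its velocity is $c_J$ on the edge leading to $J$. On a leaf $i$ it is $c_i$, unless $i$ has a label $v^-$, in which case it is $-c_i=e_v$. By (A), $\pi$ vanishes on all the edges leading to big sets. A leaf attached to the root or to a big set is therefore mapped onto a ray of $\Sigma$. The edge leading to a maximal small set, and everything beyond it, is mapped into a single cone of $\Sigma$. Hence $\pi(|X|)\subseteq|\Sigma|$.

\emph{The section.} Write a point of $|\Sigma|$ as $y=D\sum a_ve_v$, where the $a_v\geq0$ are supported on a cone. Let $s_0(y)$ have coordinates $u_{vv'}=\min(a_v,a_{v'})$ for pairs of special indices, and zero for the other pairs. If $y$ lies in the facet $\{v_1,\dots,v_d\}$ and $a_{v_1}\geq\dots\geq a_{v_d}$, then, with the convention $a_{v_{d+1}}=0$,
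\[ s_0(y)=\sum_{k=2}^d(a_{v_k}-a_{v_{k+1}})\,\epsilon_{\{v_1,\dots,v_k\}}. \]
This point lies in $|\Theta|$ by (B). Put $s(y)=(s_B(s_0(y)),z)$, where $z_v=a_v$ for the special indices and $z_i=0$ for the others. This is the point of height $a_{v_1}$ on the leaf $v_1$, so it belongs to $X$. The map $s$ is continuous and piecewise rational linear, and $\pi(s(y))=y$.

\emph{The other facets.} Consider a facet of $X$ that is not contracted by $\pi$, lying over a facet $\theta$ of $B$. On it, $\pi$ depends only on $\pi_B(b)$ and on the height. So $\theta$ is not contracted by $\pi_B$. Hence it lies in the image of $s_B$, above a facet $\cN$ of $\Theta$.

The image of our facet lies in the span of the velocities along a path from the root. As $\cN$ has $d-1$ members, this span can have dimension $d$ only if the facet comes from a leaf $i_1$, all the members contain $i_1$, and $c_{i_1}$ and the $c_J$ are independent. By (A), all the members are then small. They form a chain, so they are the sets $\{i_1,\dots,i_k\}$, $2\leq k\leq d$, for indices whose vectors generate a facet $\eta$ of $\Sigma$. By (B), these indices are special. The facet is therefore contained in the image of $s$, which proves (1).

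\emph{The weights.} On such a facet, let $\ell_k$ be the length of the edge leading to $\{i_1,\dots,i_k\}$, and let $\ell_1=z_{i_1}-u_{i_1i_2}$ be the coordinate along the leaf. Then
\[ \pi=D\sum_{k=1}^d\ell_k\,(e_{i_1}+\dots+e_{i_k}). \]
The vectors in parentheses form a basis of $N_\eta$. So the facet contributes $D^d$ times the weight that $\theta$ contributes to $\pi_{B*}B$, that is, $D^d\lambda'\omega(\eta)$. By (1), a general point of $\eta$ has only one preimage. This proves (2), with $\lambda=D^d\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X\subset\R^r$, $\pi$, $s$ and $\lambda$ from Theorem~\ref{thm:ql}. Choose a positive integer $m$ such that $ms$ is piecewise integral linear and $m/\lambda\in\Z$. Let $j(x)=(\pi(x),mx)\in N_\R\times\R^r$, and put $\widehat\Sigma=\lambda^{-1}j_*X$. This balanced fan lies in $|\Sigma|\times\R^r$ and contains the graph of $ms$. Its other facets are contracted by the projection.

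Its push-forward to $N_\R$ is $\Sigma$, and the projection is an isomorphism of lattices on each facet of the graph. So these facets have the weights of $\Sigma$. The lattice of a contracted facet of $X$ contains a primitive vector killed by $\pi$, and the image of this vector under $j$ is divisible by $m$. The weight of the corresponding facet of $\widehat\Sigma$ is thus a non-zero multiple of $m/\lambda$, hence an integer. This shows that $\widehat\Sigma$ is a generalized modification of $\Sigma$.

Finally, $j$ is injective. It identifies the complexes $C^p_\sigma\otimes\Q$ of $X$ with those of $\widehat\Sigma$, up to the factor $\lambda$ in the last map. By Corollary~\ref{cor:units}, $\widehat\Sigma$ is homologically smooth.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[A singular contraction of a Bergman fan]\label{ex:descent}
Consider the simple matroid of rank three on $\{1,\dots,6\}$ whose only lines with more than two points are $134$ and $156$. Its Bergman fan $\tS$ has a fan structure with fifteen facets and eight rays, generated by $e_1,\dots,e_6$, $e_1+e_3+e_4$ and $e_1+e_5+e_6$.

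Project along $e=e_1+e_2$ onto the lattice $\Z e_1\oplus\Z^4/\Z(1,1,1,1)$, of rank four. The facet generated by $e_1$ and $e_2$ is contracted onto a line. The union of the fourteen other facets maps injectively, and their images are unimodular. They form a tropical fan $\Sigma$, and $\tS$ is a modification of $\Sigma$ whose divisor is that line. At each ray of $\Sigma$, the only relation among the rays of the star fan is the balancing condition. So $\Sigma$ is homologically smooth away from the origin. At the origin, $C^0_0(\Sigma)\otimes\Q$ is
\[ 0\to\Q\to\Q^8\to\Q^{14}\to\F_2(0)\otimes\Q\to0. \]
Exactness would force $\F_2(0)\subseteq\bigwedge^2\Z^4$ to have rank seven. Thus $\Sigma$ is not homologically smooth, although the divisor and the modification are.
\end{example}

\begin{example}[Two planes meeting at a point]\label{ex:planes}
Let $\Sigma=(\R^2\times0)\cup(0\times\R^2)\subset\R^4$, with weights one. We show that any fan $X$ as in Theorem~\ref{thm:ql} has a negative weight, by a Hodge index argument in the spirit of~\cite{BH17}.

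The intersection matrix of $\max(0,x_1,x_2)$ and $\max(0,x_3,x_4)$ on $\Sigma$ is the identity. By the projection formula~\cite{AR10}, the intersection matrix of their pull-backs to $X$ is $\lambda$ times the identity. After stellar subdivisions, $X$ is unimodular and quasi-projective, and these functions are linear on its cones. If all the weights of $X$ were positive, it would be K\"ahler by~\cite[Theorem 1.5]{AP24}. Its intersection form would then have only one positive eigenvalue, a contradiction.
\end{example}

\end{document}
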